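\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lg}{\mathcal{L}}

\begin{document}
\title{Quantum Smoluchowski equation for driven systems down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a strongly damped quantum particle in an anharmonic potential that is driven at frequency $\Omega$, for any value of $\hbar\Omega/k_BT$. For drives that do not lock the motion, we prove from the operator Langevin equation that the slow coordinate obeys a Smoluchowski equation. The error bound is explicit and remains valid at $T=0$. The diffusion coefficient contains the zero-point energies at the harmonics of the drive. The known quantum Smoluchowski equation misses this contribution, which is of leading order once $\hbar\Omega\gtrsim k_BT$. For spatially periodic forces we also give bounds that hold for all times. We apply the result to the parametric oscillator, to the Josephson junction, and to a standing wave, where it predicts a large zero-temperature mobility.
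\end{abstract}

\maketitle

\emph{Introduction.}
Strong friction separates the time scales of Brownian motion, and the position distribution then obeys a closed equation, that of Smoluchowski \cite{risken}. For a quantum particle of mass $m$ and damping rate $\gamma$, its established form is \cite{apg,coffey}
\begin{equation}
\partial_tP=\frac1\eta\,\partial_x\Big[V'+\partial_x\big(k_BT+\lambda_0V''\big)\Big]P ,\qquad \eta=m\gamma ,
\label{old}
\end{equation}
where $\lambda_0$ is the variance of the quantum fluctuations of the position. Dillenschneider and Lutz derived Eq.~\eqref{old} for a driven harmonic oscillator, assuming $\hbar\gamma\ll k_BT$ and moderate driving \cite{dl}. Maier and Ankerhold treated anharmonic potentials, higher orders in $\lambda_0$, and the range $\hbar\gamma\gg k_BT$ \cite{ma1,ma2}. Their theory still requires the thermal time $\hbar/k_BT$ to be much shorter than both the driving period and the relaxation time of the position. At lower temperatures one has to keep colored noise \cite{schmid} or auxiliary variables \cite{ikeda}. Equation \eqref{old} itself has no limit as $T\to0$, because $\lambda_0$ diverges.

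Special cases suggest what happens in this range. A running Josephson junction mixes zero-point noise down to low frequencies, as was found by perturbative Langevin calculations and confirmed by experiment \cite{likharev,koch,levinson}. Driven oscillators are heated by quantum noise, both in the exactly solvable linear case \cite{zerbe} and at weak damping \cite{dykman}. High-frequency expansions have been carried out for classical \cite{dutta} and $c$-number quantum \cite{rapid} Langevin equations. To our knowledge, however, no closed Smoluchowski equation with a controlled error has been derived for a nonlinear quantum system with $\hbar\Omega\gtrsim k_BT$.

The purpose of this paper is to derive such an equation, Eq.~\eqref{qse} below, and to prove an error bound for it. The drive may have large amplitude and the temperature may vanish. We first reduce the operator dynamics to a first-order equation, with remainders controlled by operator norms. We then average over the drive with the perturbed test functions of classical probability theory \cite{kushner}, adapted to noncommuting noise with long-range correlations. Finally, we determine the range of validity and work out three examples.

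\emph{Quantum Langevin equation.}
A particle coupled to an Ohmic bath obeys \cite{flo}
\begin{equation}
m\ddot x+\eta\dot x+V'(x,t)=F(t).
\label{qle}
\end{equation}
The noise operator is Gaussian and centered, with $[F(t),F(t')]=2i\hbar\eta\,\delta'(t-t')$. Its symmetrized spectrum is $2\eta E(\omega)$, where
\begin{equation}
E(\omega)=\frac{\hbar\omega}{2}\coth\frac{\hbar\omega}{2k_BT}
=k_BT+2k_BT\sum_{j\ge1}\frac{\omega^2}{\omega^2+\nu_j^2},\qquad \nu_j=\frac{2\pi jk_BT}{\hbar}.
\label{E}
\end{equation}
At $T=0$, every sum $2k_BT\sum_j$ is to be read as $(\hbar/\pi)\int_0^\infty d\nu$. With $\ell$ the length scale of the potential, we define
\begin{equation}
\epsilon=\frac{\max(\hbar\Omega,k_BT)}{\eta\Omega\ell^2},\quad
\mu=\frac{\Omega}{\gamma},\quad
L=\ln\frac1\mu,\quad \sigma^2=\epsilon L,\quad
\delta=\sqrt\epsilon\,L^{7/2}+\frac\mu\epsilon .
\label{param}
\end{equation}
The number $\delta$ will be the error of the theory. Throughout we assume $\epsilon\le1/4$ and $\delta\le1$, which imply $\mu\le\epsilon$, $L\ge1$ and $\sigma L\le1$. In the derivation we measure lengths in $\ell$, times in $1/\Omega$ and energies in $\eta\Omega\ell^2$. Then $\eta=1$, $m=\mu=1/\gamma$, and $\hbar,k_BT\le\epsilon$.

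The potential $V=V_0+\epsilon V_1$ consists of a strong drive and a weak perturbation. We make two assumptions.

(A) The forces $V_0'$ and $V_1'$ are smooth and $2\pi$-periodic in $t$. Either both are $2\pi$-periodic in $x$, which allows a tilt, or both vanish outside a bounded interval.

(B) The drive does not lock the motion: there is an integer $w$ such that all solutions of $\dot x=-V_0'(x,t)$ satisfy $x(t+2\pi)=x(t)+2\pi w$.

Condition (B) holds for every standing wave $V_0=W(x)a(t)$ with $a$ of zero mean. It also holds for running motion in a tilted periodic potential, if $\Omega$ is the rotation frequency. It will be relaxed below.

Let $X(y,t)$ denote these classical solutions, labeled by $X(y,0)=y$. For periodic forces, any smooth relabeling with $X'>0$ and $X(y+2\pi,0)=X(y,0)+2\pi$ may be used. Let $Y(x,t)$ be the inverse of $X(\cdot,t)$. The slow coordinate is the self-adjoint operator $Y(x(t),t)$. With the first labeling and $w=0$, it equals the position after each full period. We define the time-periodic functions
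\begin{equation}
c(y,t)=\frac1{X'(y,t)}=\sum_nc_n(y)e^{int},\qquad b(y,t)=-\frac{c\,V_1'(X,t)}{\eta}.
\label{c}
\end{equation}
Primes denote spatial derivatives, dots on $c$ are taken at fixed $y$, and a bar is a period average. The symbols $\lesssim$ and $O$ hide constants that depend only on $V_0$, $V_1$ and the labeling.

For $t<0$ the particle is in equilibrium with the bath in the trap $(x-x_{\rm in})^2/2$. At $t=0$ the trap is replaced by $V$. Other initial distributions follow by averaging over $x_{\rm in}$. Let $x_0(t)$ be the Gaussian solution that is obtained if $V=0$. Its commutator is given by the response function,
\begin{equation}
[x_0(t),x_0(s)]=-i\hbar\chi(t-s),\qquad \chi(t)=1-e^{-t/\mu},\qquad t\ge s\ge0 .
\label{comm}
\end{equation}
For a real function $a(s)$, let $\U_a(t)$ be the unitary propagator of $V(x_0(s)+a(s),s)$ on $[0,t]$. The bounded part of $V$ gives a convergent Dyson series, and a tilt contributes an explicit Weyl operator. As in Ref.~\cite{maassen}, Eq.~\eqref{qle} is solved by $x(t)=\U_0^\dagger(t)x_0(t)\U_0(t)$. Indeed, differentiating $\U_0^\dagger(s)x_0(t)\U_0(s)$ with respect to $s$ gives $x(t)=x_0(t)-\int_0^tds\,\chi(t-s)V'(x(s),s)$.

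\emph{Noise correlations.}
The operators $F(h)=\int dt\,h(t)F(t)$, with $h$ real, span a real Hilbert space with scalar product $(\xi,\xi')=\frac12\langle\xi\xi'+\xi'\xi\rangle$. Since $\hbar|\omega|\le2E(\omega)\le\epsilon(2+|\omega|)$, we have $\|F(h)\|^2\lesssim\epsilon\|h\|^2_{H^1}$, where $H^p$ denotes the Sobolev space with $p$ square-integrable derivatives. The past at time $t$ is the closed span of the $F(h)$ with $h$ supported in $(-\infty,t)$. We write $\Pi_t$ for the orthogonal projection onto it, and $\mathcal A_t$ for the von Neumann algebra generated by the corresponding $e^{i\xi}$.

We split $x_0=Z+u$, where $u$ is the stationary process
\begin{equation}
u(t)=\int_0^\infty ds\,K(s)F(t-s),\qquad K(s)=\frac{e^{-s}-e^{-s/\mu}}{1-\mu}.
\end{equation}
It solves $(\mu\partial_t+1)(\partial_t+1)u=F$ and has the spectrum $2E(\omega)/[(1+\omega^2)(1+\mu^2\omega^2)]$. Hence $\|u\|\lesssim\sigma$. The spectrum in the trap likewise gives $\|x_0(s)-x_{\rm in}\|\lesssim\sigma$ for $s\le0$. Subtracting the equations of motion of $x_0$ and $u$, we obtain for $t\ge0$
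\begin{equation}
\dot Z=u+e^{-t/\mu}\xi_0,\qquad \xi_0=-\int_{-\infty}^0\frac{ds}{\mu}\,e^{s/\mu}\,[x_0(s)-x_{\rm in}],\qquad\|\xi_0\|\lesssim\sigma .
\label{Z}
\end{equation}
We write $C_u(s)=(u(s),u(0))$.

Operator ordering is handled by the maps
\begin{equation}
\xi\circ A=\tfrac12(\xi A+A\xi),\qquad S(\xi)A=e^{i\xi/2}Ae^{i\xi/2}.
\end{equation}
Because the commutators of the $\xi$ are numbers, $S(\xi)S(\xi')=S(\xi+\xi')$. The maps $S$ thus form a commutative group of isometries with generators $i\xi\circ$. The Wick product is ${:}\xi\xi'{:}\circ A=\xi\circ\xi'\circ A-(\xi,\xi')A$. Identities involving these unbounded operators, and their time derivatives, are meant as matrix elements between vectors obtained from the bath state by polynomials in the noise.

We say that an operator has \emph{size} $a$ at time $t$ if it is a sum of terms $\xi_1\circ\cdots\circ\xi_n\circ A$ with $0\le n\le3$, $\xi_j$ in the past and $A\in\mathcal A_t$, such that the products $\|A\|\prod_j\|\xi_j\|$ add up to $O(a)$. The first lemma shows that such an operator is only weakly correlated with the future noise, even at $T=0$.

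\emph{Lemma 1.} If $Q$ has size $a$ at time $t$, and $r,s\ge t$, then
\begin{equation}
|\langle Q\rangle|\lesssim a,\qquad
|\langle u(s)\circ Q\rangle|\lesssim\frac{a\sigma}{1+s-t},\qquad
|\langle{:}u(r)u(s){:}\circ Q\rangle|\lesssim\frac{a\sigma^2}{(1+r-t)(1+s-t)} .
\label{mix}
\end{equation}
Moreover, $|C_u(s)|\lesssim\sigma^2/(1+s^2)$.

\emph{Proof.} When the products $\circ$ are expanded, all $\xi_j$ act on the state, to the left or to the right of $A$. Wick's theorem and $|\langle\xi\xi'\rangle|\le\|\xi\|\|\xi'\|$ then give
\begin{equation}
|\langle\xi_1\circ\cdots\circ\xi_n\circ A\rangle|\le C_n\|A\|\prod_j\|\xi_j\| .
\label{apriori}
\end{equation}
For $\xi$ in the past and arbitrary $\zeta$, the quantity
$e^{\|\zeta\|^2/2}\langle S(\zeta)e^{i\xi}\rangle=e^{-(\zeta,\xi)}\langle e^{i\xi}\rangle$
is unchanged when $\zeta$ is replaced by $\Pi_t\zeta$. By linearity and weak density, this remains true with any element of $\mathcal A_t$ in place of $e^{i\xi}$, in particular with $S(\xi_1)\cdots S(\xi_n)A$. Differentiating in $\zeta$ and the $\xi_j$, we find that $u(r)$ and $u(s)$ in Eq.~\eqref{mix} may be replaced by their projections. In view of Eq.~\eqref{apriori}, it suffices to prove $\|\Pi_tu(s)\|\lesssim\sigma/(1+s-t)$.

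By Eq.~\eqref{E}, the symmetrized correlation of $F$ at a separation $\tau>0$ is $-2k_BT\sum_j\nu_je^{-\nu_j\tau}$. Its modulus is at most $\hbar/\pi\tau^2$. Let $h$ be supported in $(-\infty,t)$. We extend $e^{-\nu(t-s)}$ to $s>t$ as an odd function of $s-t$, whose Fourier transform has modulus $2|\omega|/(\omega^2+\nu^2)$. The Cauchy--Schwarz inequality and $2E\ge\hbar|\omega|$ yield
\begin{equation}
\Big|\int ds\,h(s)e^{-\nu(t-s)}\Big|^2\le\|F(h)\|^2\int\frac{d\omega}{2\pi}\frac{4|\omega|}{\hbar(\omega^2+\nu^2)^2}=\frac{2\|F(h)\|^2}{\pi\hbar\nu^2}.
\end{equation}
Since $2k_BT\sum_je^{-\nu_jd}\le\hbar/\pi d$, every $g$ supported in $[t+d,\infty)$ satisfies $\|\Pi_tF(g)\|\lesssim\sqrt\hbar\,\|g\|_{L^1}/d$.

Now let $d=s-t\ge1$. With a smooth cutoff, we write $K=K_1+K_2$, where $K_1$ is supported in $[0,d/2]$, $\|K_1\|_{L^1}\le\|K\|_{L^1}=1$, and $\|K_2\|_{H^1}\lesssim e^{-d/4}$. Then $\|\Pi_tu(s)\|\lesssim\sqrt\hbar/d+\sqrt\epsilon\,e^{-d/4}$. The same splitting gives $|C_u(d)|\lesssim\hbar/d^2+\sigma^2e^{-d/4}$. For $d\le1$, both claims follow from $\|u\|\lesssim\sigma$. $\square$

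\emph{High-friction reduction.}
An impulse $\hbar k$ displaces a damped particle by $\hbar k/\eta$, a fact familiar from the duality of the dissipative washboard potential \cite{fisher}. This suggests the unitary operators
\begin{equation}
N_t(k)=\U^\dagger_{-\hbar k/2}(t)\,\U_{\hbar k/2}(t),\qquad M_t(k)=S(kZ(t))N_t(k).
\end{equation}
For $g(x)=\int\hat g(dk)e^{ikx}$ we put $M_t[g]=\int\hat g(dk)M_t(k)$. For the linear function we put $M_t[x]=Z(t)-\int_0^tds\,V'(x(s),s)$, which is $-i\partial_kM_t(k)$ at $k=0$. Finally, $\M_t[h]=M_t[h(Y(\cdot,t))]$.

Test functions $h(y)$ are smooth. For periodic forces, $h'$ is periodic and norms refer to one period. Otherwise, $h$ and its derivatives are square integrable. If $h$ has no linear part, then $\M_t[h]\in\mathcal A_t$ and $\|\M_t[h]\|\lesssim\|h\|_{H^1}$.

\emph{Lemma 2.} Let $A_t=(c-\dot c)\partial_y$ and $G_t=\frac12(c'\dot c-c\dot c')\partial_y$. Then
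\begin{gather}
\big|\langle h(Y(x(t),t))\rangle-\langle\M_t[h]\rangle\big|\lesssim\sigma\|h'\|_{H^1},\label{close}\\
\frac{d}{dt}\M_t[h]=u(t)\circ\M_t[A_th]+u(t)\circ u(t)\circ\M_t[G_th]+\epsilon\M_t[bh']+R_t .\label{red}
\end{gather}
The remainder $R_t$ has size $\rho(t)\|h'\|_{H^3}$, where $\rho(t)=\sigma^3+\mu+\sigma e^{-t/\mu}$.

\emph{Proof.} By Eq.~\eqref{comm}, conjugation with $e^{iqx_0(t)/2}$ adds $a_q(s)=\hbar q\chi(t-s)/2$ to $x_0(s)$. Therefore
\begin{equation}
\U_{-a}^\dagger\,e^{iqx_0(t)}\,\U_a=S(qx_0(t))\big[\U^\dagger_{-a-a_q}\U_{a+a_q}\big].
\end{equation}
Duhamel's formula gives $\|\U_a-\U_{\tilde a}\|\le\hbar^{-1}\sup|V'|\int_0^tds\,|a-\tilde a|$, and $\int_0^\infty ds\,|\chi-1|=\mu$. Replacing $a_q$ by the constant $\hbar q/2$, we get, uniformly in $t$ and $k$,
\begin{equation}
\big\|\U^\dagger_{-\hbar k/2}\,e^{iqx_0(t)}\,\U_{\hbar k/2}-S(qx_0(t))N_t(k+q)\big\|\lesssim\mu|q| .
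\label{key}
\end{equation}
For $k=0$ this reads $e^{iqx(t)}=S(qu)M_t(q)+O(\mu|q|)$. By Eq.~\eqref{apriori}, $|\langle S(qu)M_t(q)-M_t(q)\rangle|\lesssim\sigma|q|$. In addition, $x(t)=M_t[x]+u+O(\mu)$. This proves Eq.~\eqref{close}.

Next we write the force as $B(x,t)=-V'(x,t)=\int\hat B(dq)e^{iqx}$. By (A), all moments of $|\hat B|$ are bounded. We have
\begin{equation}
\dot N_t(k)=\frac i\hbar\,\U^\dagger_{-\hbar k/2}\Big[V\big(x_0-\tfrac{\hbar k}2,t\big)-V\big(x_0+\tfrac{\hbar k}2,t\big)\Big]\U_{\hbar k/2}
=ik\,\U^\dagger_{-\hbar k/2}B(x_0,t)\,\U_{\hbar k/2}+O(\hbar^2|k|^3).
\end{equation}
Using Eq.~\eqref{key} and $kZ+qx_0=(k+q)Z+qu$, we obtain the closed equation
\begin{equation}
\dot M_t(k)=ik\,\dot Z\circ M_t(k)+ik\int\hat B(dq)\,S(qu)M_t(k+q)+O(\mu|k|+\hbar^2|k|^3).
\label{closed}
\end{equation}
The last term is a norm bound on an element of $\mathcal A_t$. We now insert Eq.~\eqref{Z} and Taylor's formula,
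\begin{equation}
S(qu)=1+iq\,u\circ{}-\frac{q^2}2(u\circ)^2+\frac{(iq)^3}{2}(u\circ)^3\int_0^1d\theta\,(1-\theta)^2S(\theta qu),
\end{equation}
and integrate against $\hat g$. Since $\hbar^2\le\sigma^3$, the result is
\begin{equation}
\frac d{dt}M_t[g]=M_t[Bg']+u\circ M_t[(1+B')g']+\tfrac12\,u\circ u\circ M_t[B''g'],
\label{xframe}
\end{equation}
up to a remainder of size $\rho(t)\|g'\|_{H^3}$. For $g=x$, the same formula follows from Eq.~\eqref{key} with $k=0$.

Finally, let $g=h(Y(x,t))$. Then $g'=ch'$ and $\partial_tg=V_0'g'$, so the explicit time dependence cancels the contribution of $V_0$ to the first term of Eq.~\eqref{xframe}. Differentiating the equation of motion of $X$ in $y$ gives $V_0''(X,t)=\dot c/c$, and hence $-cV_0'''(X,t)=c'\dot c-c\dot c'$. The contributions of $V_1$ to the last two terms of Eq.~\eqref{xframe} have size $\epsilon\sigma\le\sigma^3$. This proves Eq.~\eqref{red}. $\square$

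\emph{Drift and diffusion coefficients.}
At second order in $u$, Eq.~\eqref{red} will produce the time-periodic differential operator
\begin{equation}
\Lg_t=\epsilon b\,\partial_y+C_u(0)G_t+\int_0^\infty ds\,C_u(s)A_tA_{t+s}.
\label{Lt}
\end{equation}
By Lemma 1, its coefficients and their derivatives are $O(\sigma^2)$. To average it, we use $A_t=\sum_n(1-in)c_ne^{int}\partial_y$ and
\begin{equation}
\overline{G_t}\,h=-\overline{c\dot c'}\,h'=-\overline{c\,(\dot c\,h')'}=-\sum_nin\,c_n^*(c_nh')' .
\label{Gbar}
\end{equation}
This gives
\begin{equation}
\overline{\Lg_t}\,h=\epsilon\bar b\,h'+\sum_n\Gamma(n)\,c_n^*(c_nh')',\qquad
\Gamma(\omega)=(1+\omega^2)\int_0^\infty ds\,C_u(s)e^{i\omega s}-i\omega C_u(0).
\label{Lbar}
\end{equation}
When the spectrum of $u$ is inserted, the auxiliary factor $1+\omega^2$ drops out:
\begin{equation}
\Gamma(\omega)=\frac{E(\omega)}{1+\mu^2\omega^2}-i\omega\,\mathrm{P}\!\!\int\frac{d\omega'}{2\pi}\,\frac{2E(\omega')}{(1+\mu^2\omega'^2)(\omega'^2-\omega^2)} .
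\end{equation}
We evaluate the principal value with Eq.~\eqref{E} and partial fractions, and find
\begin{equation}
\Gamma(\omega)=\frac{E(\omega)-i\omega[\lambda(\omega)-\Delta(\omega)]}{1+\mu^2\omega^2},\qquad
\lambda(\omega)=\frac{2k_BT}{m}\sum_{j\ge1}\frac{\nu_j}{(\gamma+\nu_j)(\nu_j^2+\omega^2)} .
\label{lambda}
\end{equation}
Here $\Delta(\omega)=\mu k_BT+2k_BT\sum_j\omega^2/[(\gamma+\nu_j)(\nu_j^2+\omega^2)]$, so that $0\le\Delta\le\mu E$. Using $\nu/(\nu^2+\omega^2)\le2/(\nu+|\omega|)$ and comparing the sum with an integral, we get $\lambda(\omega)\lesssim\hbar\ln(2+\gamma/|\omega|)$. Consequently,
\begin{equation}
\Gamma(\omega)=E(\omega)-i\omega\lambda(\omega)+O\big(\mu\sigma^2(1+|\omega|)^3\big).
\end{equation}
The $c_n$ decay faster than any power of $n$. Up to coefficients of order $\mu\sigma^2$, the operator $\overline{\Lg_t}$ therefore equals $\Lg=D\partial_y^2+(v+D'/2)\partial_y$, where, in the original units,
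\begin{align}
D(y)&=\frac1\eta\sum_n|c_n(y)|^2\,E(n\Omega),\label{D}\\
v(y)&=\epsilon\bar b(y)+\sum_{n\ne0}n\Omega\,\lambda(n\Omega)\,\mathrm{Im}\big[c_n^*(y)c_n'(y)\big].\label{v}
\end{align}
The function $\lambda(\omega)$ generalizes the parameter of Eq.~\eqref{old}. We have $\lambda(0)=\lambda_0$, which becomes $\hbar^2/12mk_BT$ in the regime of Ref.~\cite{dl}. At $T=0$ and $|\omega|\ll\gamma$, we have instead the finite value $\lambda(\omega)\simeq(\hbar/\pi\eta)\ln(\gamma/|\omega|)$.

\emph{Quantum Smoluchowski equation.}
The evolution equation belonging to $\Lg$ is
\begin{equation}
\frac{\partial P(y,t)}{\partial t}=\frac{\partial}{\partial y}\Big[-v(y)+\frac12D'(y)+D(y)\frac{\partial}{\partial y}\Big]P(y,t).
\label{qse}
\end{equation}
We now show that the exact quantum distribution satisfies it up to a small error. For a test function $f(y,t)$, let $\langle f\rangle_t=\langle f(Y(x(t),t),t)\rangle$ and $\|f\|_t=\|f'\|_{H^5}+\epsilon^{-1}\|\partial_tf'\|_{H^5}$, in reduced units.

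\emph{Theorem.} Assume (A), (B), $\epsilon\le1/4$ and $\delta\le1$. For every value of $k_BT/\hbar\Omega$, including zero, and for all $t\ge0$,
\begin{equation}
\Big|\langle f\rangle_t-\langle f\rangle_0-\int_0^tds\,\langle(\partial_s+\Lg)f\rangle_s\Big|
\lesssim\delta\,\Big[\sup_{s\le t}\|f\|_s+\epsilon\int_0^tds\,\|f\|_s\Big].
\label{main}
\end{equation}

\emph{Proof.} We add three correctors to $\varphi_0(t)=\langle\M_t[f]\rangle$. With $f$ always taken at time $t$, they are
\begin{align}
\varphi_1&=\int_t^\infty ds\,e^{-\epsilon(s-t)}\langle u(s)\circ\M_t[A_sf]\rangle,\\
\varphi_2&=\int_t^\infty ds\,e^{-\epsilon(s-t)}\Big\{\langle{:}u(s)u(s){:}\circ\M_t[G_sf]\rangle+\int_t^sdr\,\langle{:}u(r)u(s){:}\circ\M_t[A_rA_sf]\rangle\Big\},\\
\varphi_3&=-\Big\langle\M_t\Big[\int_0^tdr\,(\Lg_r-\overline{\Lg_r})f\Big]\Big\rangle .
\end{align}
All estimates below carry a factor $\|f\|_t$, which we omit. Lemma 1 and $\int_0^\infty ds\,e^{-\epsilon s/2}/(1+s)\lesssim L$ give $|\varphi_1|\lesssim\sigma L$ and $|\varphi_2|\lesssim\sigma^2L^2$. Periodicity gives $|\varphi_3|\lesssim\sigma^2$.

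We differentiate with the help of Eq.~\eqref{red} and introduce the abbreviations
\begin{gather}
T_1=\langle u(t)\circ\M_t[A_tf]\rangle,\\
T_2=\langle{:}u(t)u(t){:}\circ\M_t[G_tf]\rangle+\int_t^\infty ds\,e^{-\epsilon(s-t)}\langle{:}u(t)u(s){:}\circ\M_t[A_tA_sf]\rangle .
\end{gather}
The lower limits of integration contribute $-T_1$ to $\dot\varphi_1$ and $-T_2$ to $\dot\varphi_2$. Derivatives of the exponential weight or of $f$ give $\epsilon$ times the bound on the corrector.

In $\dot\varphi_1$ we keep the first term of Eq.~\eqref{red}. The others have size $\sigma^2+\rho$, so they contribute $O(\sigma L(\sigma^2+\rho))$ by Lemma 1. In $\dot\varphi_2$ and $\dot\varphi_3$ we use only that the whole right-hand side of Eq.~\eqref{red} has size $\sigma+\rho$. This contributes $O(\sigma^2L^2(\sigma+\rho))$. Writing each product of two $u$ as a Wick product plus a covariance, and using $\sigma L\le1$, we arrive at
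\begin{align}
\dot\varphi_0+\dot\varphi_1&=\Big\langle\M_t\Big[\partial_tf+\epsilon bf'+C_u(0)G_tf+\int_0^\infty ds\,e^{-\epsilon s}C_u(s)A_tA_{t+s}f\Big]\Big\rangle+T_2+O(\sigma^3L+\rho),\label{p01}\\
\dot\varphi_2&=-T_2+O(\sigma^3L^2+\rho),\\
\dot\varphi_3&=-\langle\M_t[(\Lg_t-\overline{\Lg_t})f]\rangle+O(\sigma^3+\rho).
\end{align}
Lemma 2 has been applied to functions containing at most two derivatives of $f$, so the norm $H^5$ suffices.

The factor $e^{-\epsilon s}$ in Eq.~\eqref{p01} can be dropped at the cost $\int_0^\infty ds\,|C_u(s)|(1-e^{-\epsilon s})\lesssim\sigma^2\epsilon L$. The square bracket is then $(\partial_t+\Lg_t)f$. We add the three equations and replace $\overline{\Lg_t}$ by $\Lg$, which costs $O(\mu\sigma^2)$. Returning to the true expectation by Eq.~\eqref{close} costs $O(\sigma^3)$. Thus
\begin{equation}
\frac d{dt}\sum_{j=0}^3\varphi_j=\langle(\partial_t+\Lg)f\rangle_t+O\big(\sigma^3L^2+\mu+\sigma e^{-t/\mu}\big).
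\end{equation}
Now $\sigma^3L^2+\mu=\epsilon\delta$, and the transient integrates to at most $\sigma\mu\le\delta$. At both end points, $\sum_j\varphi_j=\langle f\rangle+O(\sigma L)$ with $\sigma L\le\delta$. Integration gives Eq.~\eqref{main}. $\square$

\emph{Corollary.} Let $\kappa$ bound $v/\epsilon$, $D/\epsilon$ and their first nine derivatives. Let $P$ solve Eq.~\eqref{qse} with all its weight initially at $Y(x_{\rm in},0)$. Then
\begin{equation}
\Big|\langle h(Y(x(t),t))\rangle-\int dy\,h(y)P(y,t)\Big|\le C\,\delta\,e^{C\epsilon t}\,\|h'\|_{H^7},
\label{cor}
\end{equation}
where $C$ may also depend on $\kappa$. Suppose in addition that the forces are periodic and that $D\ge d\epsilon$ with $d>0$, and allow $C$ to depend on $d$. Then, for periodic $h$, Eq.~\eqref{cor} holds for all times without the exponential factor. Moreover,
\begin{equation}
\limsup_{t\to\infty}\Big|\frac{\langle x(t)\rangle}{t}-w-2\pi J\Big|\le C\epsilon\delta ,
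\label{current}
\end{equation}
where $J=O(\epsilon)$ is the stationary flux of Eq.~\eqref{qse} on the circle.

\emph{Proof.} Since $D$ is a sum of squares of smooth functions, $\Lg$ generates a diffusion with a smooth flow, even where $D$ vanishes. We take $f(y,s)=e^{(t-s)\Lg}h$ in the theorem. Differentiate the equation for $f$ a number $p\le8$ of times, multiply by $\partial_y^pf$ and integrate by parts. The only remaining term with $p+1$ derivatives is $-\int dy\,D(\partial_y^{p+1}f)^2\le0$. Gronwall's inequality therefore gives $\|f\|_s\le Ce^{C\epsilon(t-s)}\|h'\|_{H^7}$. Together with $\|x(0)-x_{\rm in}\|\lesssim\sigma$, this proves Eq.~\eqref{cor}.

If $D\ge d\epsilon$, the equation is uniformly parabolic on the circle in the time $\epsilon t$. Its solutions converge exponentially to constants, together with their derivatives, so $\|f\|_s\le Ce^{-\epsilon(t-s)/C}\|h'\|_{H^7}$. This gives the uniform bound. For Eq.~\eqref{current}, we choose $f$ such that $f-y$ is periodic and $\Lg f=2\pi J$. This equation is solvable because $2\pi J$ is the stationary mean of $\Lg y$. The claim follows from the theorem, since $x-wt-f(Y(x,t))$ is bounded. $\square$

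The coefficient $D/\epsilon$ is always bounded, whereas $v/\epsilon$ may be of order $L$. For a standing wave this logarithm cancels. In that case $c$ depends on time only through $\int_0^tds\,a(s)$, so $\overline{c\dot c'}=-\sum_nn\,\mathrm{Im}(c_n^*c_n')=0$. We may then replace $\lambda(n)$ in Eq.~\eqref{v} by $\lambda(n)-\lambda(1)=O(\epsilon n^2)$. Hence $\kappa$ is independent of $\epsilon$, $\mu$ and $T$. For any drive, $D\ge(\epsilon/2)\sum_{n\ne0}|c_n|^2$. Thus $d$ can also be chosen independently of these parameters, provided $c(y,t)$ depends on $t$ for every $y$.

For periodic forces, (B) can be relaxed. Suppose that the period map has a Diophantine rotation number $w$, that is, $|n+jw|\ge C|j|^{-p}$ for some $C,p>0$ and all integers $n$ and $j\ne0$. Such a smooth circle diffeomorphism is smoothly conjugate to the rotation by $2\pi w$ \cite{yoccoz}. We can therefore take $X(y,t)=H(y+wt,t)$, with $H(\theta,t)-\theta$ smooth and doubly periodic. The functions $c$ and $b$ now contain the frequencies $n+jw$. Beyond uniform bounds and Fourier expansions, periodicity in time entered only in the estimate of $\varphi_3$, and that estimate now follows from the Diophantine condition. The theorem thus holds with Eqs.~\eqref{D} and \eqref{v} summed over these frequencies, and $D$ and $v$ are constants.

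The range of validity is $\delta\ll1$. Apart from logarithms, this means
\begin{equation}
\frac\Omega\gamma\ll\frac{\max(\hbar\Omega,k_BT)}{\eta\Omega\ell^2}\ll1 ,
\end{equation}
and there is no lower bound on the temperature. For instance, fix $m$, $\hbar$, $\ell$ and the amplitude of the drive, and let $\gamma\to\infty$, with $1/\Omega$ proportional to the relaxation time of the position and $k_BT\lesssim\hbar\Omega$. Then $\epsilon\propto\gamma^{-1}$, $\mu\propto\gamma^{-2}$, and $\delta=O(\gamma^{-1/2}\ln^{7/2}\gamma)$. This is the high-friction limit in the temperature range that Refs.~\cite{dl,ma1,ma2} exclude.

To compare with Eq.~\eqref{old}, we transform its generator to the coordinate $y$, using $\partial_x=c\,\partial_y$ and $V_0''=\eta\dot c/c$. Apart from the higher-order term containing $\lambda_0\epsilon V_1''$, its diffusive part becomes $(k_BTc/\eta+\lambda_0\dot c)\,\partial_yc\,\partial_y$. The period average is exactly Eq.~\eqref{qse} with
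\begin{equation}
E(n\Omega)\to k_BT,\qquad\lambda(n\Omega)\to\lambda_0 .
\end{equation}
The two theories therefore agree for $\hbar\Omega\ll k_BT$. However, the averaged diffusion coefficient of Eq.~\eqref{old}, $D_{\rm th}=k_BT\,\overline{c^2}/\eta$, contains no quantum correction at all, whereas
\begin{equation}
D-D_{\rm th}=\frac1\eta\sum_{n\ne0}|c_n|^2\,[E(n\Omega)-k_BT],\qquad
D\big|_{T=0}=\frac{\hbar\Omega}\eta\sum_{n\ge1}n|c_n|^2 .
\end{equation}
Whenever $c$ depends on time, the difference is of leading order for $\hbar\Omega\gtrsim k_BT$. The condition $\hbar\Omega\ll k_BT$ assumed in Ref.~\cite{ma2} thus cannot be dropped from Eq.~\eqref{old}, however large the friction.

\emph{Parametric oscillator and periodic potentials.}
We return to the original units. As in Ref.~\cite{dl}, consider first $V=\frac12m(\omega_0^2+\omega_1^2\cos\Omega t)x^2$, with the static part playing the role of $\epsilon V_1$. To satisfy (A), we cut off both forces smoothly at large $|x|$. For orbits inside the harmonic region, $c=e^{\alpha\sin\Omega t}$ with $\alpha=\omega_1^2/\gamma\Omega$. Hence $|c_n|=I_n(\alpha)$, a modified Bessel function, and
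\begin{equation}
v=-\frac{\omega_0^2}{\gamma}\,y,\qquad D=\frac1\eta\sum_nI_n^2(\alpha)E(n\Omega)\;\xrightarrow{\;T\to0\;}\;\frac{\hbar\Omega}{2\eta}\,\alpha I_0(\alpha)I_1(\alpha).
\end{equation}
The last step uses $2nI_n=\alpha(I_{n-1}-I_{n+1})$. In contrast, $D_{\rm th}=k_BTI_0(2\alpha)/\eta$ vanishes at zero temperature.

In the next two examples $x$ is an angle, so $\ell=1$. A Josephson junction biased at $\iota>1$ times its critical current has $V=-E_J(\cos x+\iota x)$ and $\Omega=(E_J/\eta)\sqrt{\iota^2-1}$. Labeling the orbits by their phase gives $c=[\iota+\cos(y+\Omega t)]/\sqrt{\iota^2-1}$, and
\begin{equation}
D=\frac{\iota^2k_BT+E(\Omega)/2}{\eta(\iota^2-1)},\qquad v=\frac{\Omega\lambda(\Omega)}{2(\iota^2-1)} .
\end{equation}
This $D$ is the mixed-down noise of Refs.~\cite{likharev,koch}, which provides an independent check. Applied to $f=e^{iy+(iv-D)(t-s)}$, the theorem shows that $\langle e^{iy}\rangle_t=e^{(iv-D)t}\langle e^{iy}\rangle_0+O(\delta L)$ for all times. The known phase diffusion rate thus follows from the nonlinear operator equation with a controlled error.

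Finally, consider the standing wave $V_0=-E_J\cos x\cos\Omega t$ with a weak tilt $\epsilon V_1=-F_0x$, and set $\alpha=E_J/\eta\Omega$. The orbits are $\tan(X/2)=e^{-\alpha\sin\Omega t}\tan(y/2)$, so that $c=\cosh(\alpha\sin\Omega t)+\cos y\,\sinh(\alpha\sin\Omega t)$. We obtain
\begin{equation}
v=\frac{I_0(\alpha)F_0}\eta,\qquad D=D_e+D_o\cos^2y,\qquad D_{e,o}=\frac1\eta\sum_{n\ {\rm even,\,odd}}I_n^2(\alpha)E(n\Omega).
\end{equation}
All parts of the corollary apply, with constants that do not depend on the temperature. For $F_0=0$, the stationary distribution is proportional to $D^{-1/2}$. We divide $J=vP-\sqrt D(\sqrt DP)'$ by $\sqrt D$ and integrate over $y$. To first order in $F_0$, this gives $2\pi J=v\,[D^{-1}]/[D^{-1/2}]^2$, where square brackets denote averages over $y$. The linear mobility is therefore
\begin{equation}
\lim_{F_0\to0}\frac{2\pi J}{F_0}=\frac{I_0(\alpha)}{\eta\sqrt{1-k^2}}\Big(\frac{\pi}{2\mathbf K(k)}\Big)^2,\qquad k^2=\frac{D_o}{D_e+D_o},
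\label{mob}
\end{equation}
with $\mathbf K$ the complete elliptic integral of the first kind.

With $D_{\rm th}$ in place of $D$, we would have $k^2=O(\alpha^2)$, and the mobility would tend to $1/\eta$ for weak driving. At $T=0$, however, $D_o\simeq\hbar\Omega\alpha^2/4\eta$ and $D_e\simeq\hbar\Omega\alpha^4/32\eta$. The particle then accumulates near $y=\pm\pi/2$, where the drive converts little noise, and Eq.~\eqref{mob} behaves as
\begin{equation}
\frac{\pi^2}{\sqrt2\,\eta\,\alpha\ln^2(8\sqrt2/\alpha)}\qquad(\alpha\to0).
\end{equation}
This exceeds the free mobility by an arbitrarily large factor. The order of the limits matters here: $\delta\to0$ is taken first, then $F_0\to0$, and $\alpha\to0$ last.

\emph{Conclusion.}
We have proved that a strongly damped, periodically driven quantum particle obeys a Smoluchowski equation for its slow coordinate, even when the thermal time exceeds the driving period or is infinite. The coefficients \eqref{D} and \eqref{v} are fixed by the classical orbits of the drive and by the quantum noise at its harmonics. The result extends the theory of Refs.~\cite{dl,ma1,ma2} to zero temperature, and it shows that their equation fails at leading order for $\hbar\Omega\gtrsim k_BT$. The theorem does not cover locked motion or driving frequencies comparable to $\gamma$, and we do not claim that the rate $\delta$ is optimal. For $\hbar\Omega\ll k_BT$, the small correction in Eq.~\eqref{old} may lie below our error bound, and that equation remains the appropriate one.

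\end{document}
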